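\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{A Direct Proof of the Lei--Lin Theorem\\ for the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei and Lin that the
three-dimensional Navier-Stokes equations are globally well-posed for data
whose $\X^{-1}$ norm is less than the viscosity. A single scalar inequality
gives the convergence of the Picard iterates for all time, the Lei--Lin
estimate, uniqueness and Lipschitz dependence on the data. No local theory or
continuation argument is needed.
\end{abstract}

\section{The Result}

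Consider a fluid of viscosity $\mu>0$ whose velocity $v$ and pressure $p$
satisfy
\begin{equation}\label{NS}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla p=\mu\Delta v,\\
\nabla\cdot v=0,\qquad v(0,\cdot)=v_0
\end{cases}
\end{equation}
in $\R_+\times\R^3$, where $\R_+=[0,\infty)$. With $\PP$ the Leray projection,
the integral form of this problem is
\begin{equation}\label{mild}
v(t)=e^{\mu t\Delta}v_0+\int_0^t e^{\mu(t-s)\Delta}N(v(s))\,ds,
\qquad N(v)=-\PP\nabla\cdot(v\otimes v).
\end{equation}

Leray \cite{Leray} constructed global weak solutions of \eqref{NS}. For
sufficiently small data, global well-posedness was proved by Fujita and Kato
\cite{FK} in $\dot H^{1/2}$, by Kato \cite{Kato} in $L^3$, and by Koch and
Tataru \cite{KT} in ${\rm BMO}^{-1}$. Lei and Lin \cite{LL} found that in the
scale-invariant space $\X^{-1}$ the norm of the data only has to be less than
$\mu$. Recently H.~Zhang and Liu \cite{ZL} enlarged this radius to
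$3\sqrt3\,\mu/2$ by a finer estimate of the nonlinear term.

The purpose of this note is to simplify the proof of the Lei--Lin theorem. We
normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\widehat
f(\xi)\,d\xi$, so that $\widehat{fg}=\widehat f*\widehat g$ as in
\cite[(2.4)]{LL}. For $s=\pm1$, let $\X^s$ consist of the tempered
distributions $f$ for which $\widehat f$ is locally integrable and
\[
\|f\|_s:=\int_{\R^3}|\xi|^s|\widehat f(\xi)|\,d\xi<\infty,
\]
where $|\cdot|$ is the Euclidean norm. Note that $\|\nabla
f\|_{L^\infty}\le\|f\|_1$. By a \textit{mild} solution on $[0,T]$ we mean a
solution of \eqref{mild} in $L^\infty(0,T;\X^{-1})\cap L^1(0,T;\X^1)$.

\begin{thm}[Lei and Lin]\label{thm1}
Let $v_0\in\X^{-1}$ be divergence free, with
\begin{equation}\label{small}
\|v_0\|_{-1}<\mu.
\end{equation}
Then \eqref{NS} has a global mild solution $v\in C(\R_+;\X^{-1})\cap
L^1(\R_+;\X^1)$, and it has no other mild solution on any interval $[0,T]$.
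One has
\begin{equation}\label{est}
\sup_{t\ge0}\Big(\|v(t)\|_{-1}
+\big(\mu-\|v_0\|_{-1}\big)\int_0^t\|v(s)\|_1\,ds\Big)\le\|v_0\|_{-1},
\end{equation}
and hence the same bound with $\|\nabla v(s)\|_{L^\infty}$ in place of
$\|v(s)\|_1$. If $u$ and $v$ are the solutions for two such data with
$\|u_0\|_{-1},\|v_0\|_{-1}\le r<\mu$, then for all $t\ge0$
\begin{equation}\label{lip}
\|u(t)-v(t)\|_{-1}+\frac{\mu-r}{2}\int_0^t\|u-v\|_1\,ds
\le\frac{\mu+r}{\mu-r}\,\|u_0-v_0\|_{-1}.
\end{equation}
\end{thm}

The earlier proofs known to us that cover the whole range \eqref{small} all
continue a local solution. Lei and Lin mollify the data, use the classical
local theory and $H^k$ energy estimates, and pass to the limit. Z.~Zhang and
Yin \cite{ZY} instead prove local well-posedness in $\X^{-1}$, uniqueness with
no restriction on the size of the solution, and a blow-up criterion, and then
apply the \textit{a priori} estimate. This is also the route of \cite{ZL}.
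Global fixed point arguments for small data were given by Cannone and Wu
\cite{CW}, by Bae \cite{Bae} and, on the torus, by Ambrose, Lopes Filho and
Nussenzveig Lopes \cite{ALN}. For the more restrictive smallness condition
that this method produces, see \cite[Remark~1]{ALN}.

We also iterate globally in time, but we do not ask for a contraction. The
estimate of \cite{LL} comes from the inequality
\begin{equation}\label{key}
A(t)+\mu\int_0^tB\,ds\le b+\int_0^tAB\,ds
\end{equation}
for $A=\|v\|_{-1}$, $B=\|v\|_1$ and $b=\|v_0\|_{-1}$. Our observation is that
\eqref{key} holds, with no loss in the constants, in two other situations. It
holds for the summed norms of the increments of the Picard iteration, which
gives existence and \eqref{est}. It also holds for the norms of $v$ plus an
arbitrarily large multiple of those of $u-v$, which gives uniqueness and
\eqref{lip}.

We have not found these two uses of \eqref{key} in the literature, but the
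tools are known. The bilinear bound \eqref{bil} below is the one in \cite{LL},
and the integrating factor in \eqref{exp} appears in \cite{ZL}. Dominating the
increments of an iteration by those of an increasing sequence is the classical
method of majorants. For its use with the Navier-Stokes equations in Fourier
variables, see Lemari\'e-Rieusset \cite[Chapter~8]{LR} and the related works
\cite{LS,MS,DPT}. The proof below quotes no result from any of these sources.

\section{Proof of the Theorem}

We need three elementary estimates. The first concerns the nonlinear term. Let
$f,g\in\X^{-1}\cap\X^1$, so that $\widehat f,\widehat g\in L^1$. The symbol of
$\PP$ is an orthogonal projection, and $2\le|\zeta|/|\eta|+|\eta|/|\zeta|$.
Therefore
\begin{equation}\label{bil}
\begin{split}
\|\PP\nabla\cdot(f\otimes g)\|_{-1}
&\le\iint|\widehat f(\eta)|\,|\widehat g(\zeta)|\,d\eta\,d\zeta\\
&\le\tfrac12\big(\|f\|_{-1}\|g\|_1+\|g\|_{-1}\|f\|_1\big).
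\end{split}
\end{equation}
Expanding $(f+g)\otimes(f+g)$, we get
\begin{equation}\label{diff}
\|N(f+g)-N(f)\|_{-1}
\le\|f\|_{-1}\|g\|_1+\|g\|_{-1}\|f\|_1+\|g\|_{-1}\|g\|_1.
\end{equation}
In particular $\|N(g)\|_{-1}\le\|g\|_{-1}\|g\|_1$.

The second concerns the heat equation. Integrating the identity
$e^{-\mu t|\xi|^2}+\mu|\xi|^2\int_0^te^{-\mu\tau|\xi|^2}d\tau=1$ against
$|\xi|^{-1}|\widehat f(\xi)|\,d\xi$ gives
\[
\|e^{\mu t\Delta}f\|_{-1}+\mu\int_0^t\|e^{\mu\tau\Delta}f\|_1\,d\tau
=\|f\|_{-1}.
\]
Let $z(t)=e^{\mu t\Delta}z_0+\int_0^te^{\mu(t-s)\Delta}F(s)\,ds$ with
$z_0\in\X^{-1}$ and $F\in L^1_t\X^{-1}$. Apply the last identity to $z_0$ and,
with $t-s$ in place of $t$, to each $F(s)$. By the triangle inequality and
Tonelli's theorem,
\begin{equation}\label{heat}
\|z(t)\|_{-1}+\mu\int_0^t\|z\|_1\,ds\le\|z_0\|_{-1}+\int_0^t\|F\|_{-1}\,ds.
\end{equation}
By dominated convergence, $z$ is continuous in time with values in $\X^{-1}$.
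In view of \eqref{diff}, so is every mild solution.

The third is a form of Gronwall's inequality. Let $A\ge0$ be continuous and
$B\ge0$ integrable on $[0,T]$, and suppose that \eqref{key} holds on $[0,T]$
with a constant $b<\mu$. We claim that
\begin{equation}\label{gron}
A(t)+(\mu-b)\int_0^tB\,ds\le b,\qquad 0\le t\le T.
\end{equation}
Indeed, put $y(t)=\mu-b+\int_0^t(\mu-A)B\,ds$. Then \eqref{key} says that
$\mu-A\ge y$. Thus $y'\ge By$ almost everywhere, and
\begin{equation}\label{exp}
\mu-A(t)\ge y(t)\ge(\mu-b)\exp\Big(\int_0^tB\,ds\Big).
\end{equation}
Since $e^x\ge1+x$, the claim follows.

We now construct the solution. Write $a=\|v_0\|_{-1}$, and let $E$ be the
Banach space of all $z\in C(\R_+;\X^{-1})$ with
\[
\|z\|_E:=\sup_{t\ge0}\Big(\|z(t)\|_{-1}+\mu\int_0^t\|z\|_1\,ds\Big)<\infty.
\]
By \eqref{diff} and \eqref{heat}, the right side of \eqref{mild} defines a
continuous map $\Phi:E\to E$. Set $v^{(0)}=0$, $v^{(k+1)}=\Phi(v^{(k)})$ and
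$w_k=v^{(k)}-v^{(k-1)}$, and define
\[
A_n(t)=\sum_{k=1}^n\|w_k(t)\|_{-1},\qquad
B_n(t)=\sum_{k=1}^n\|w_k(t)\|_1,\qquad A_0=B_0=0.
\]
These functions increase with $n$, and they dominate $\|v^{(n)}\|_{-1}$ and
$\|v^{(n)}\|_1$ respectively. Hence \eqref{diff}, with $f=v^{(k-1)}$ and
$g=w_k$, gives for almost every $t$
\begin{equation}\label{tel}
\begin{split}
&\|N(v^{(k)})-N(v^{(k-1)})\|_{-1}\\
&\qquad\le A_{k-1}\|w_k\|_1+\|w_k\|_{-1}B_{k-1}+\|w_k\|_{-1}\|w_k\|_1\\
&\qquad=A_kB_k-A_{k-1}B_{k-1}.
\end{split}
\end{equation}
Now $w_1=e^{\mu t\Delta}v_0$, while for $k\ge1$ the increment $w_{k+1}$ solves
the heat equation with zero data and force $N(v^{(k)})-N(v^{(k-1)})$. Add the
estimates \eqref{heat} for $w_1,\dots,w_n$. The bounds \eqref{tel} telescope,
and we obtain
\[
A_n(t)+\mu\int_0^tB_n\,ds\le a+\int_0^tA_{n-1}B_{n-1}\,ds
\le a+\int_0^tA_nB_n\,ds.
\]
This is \eqref{key} with $b=a$. By \eqref{gron},
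\begin{equation}\label{unif}
A_n(t)+(\mu-a)\int_0^tB_n\,ds\le a\qquad\text{for all $n$ and all $t\ge0$}.
\end{equation}
It follows from \eqref{heat}, \eqref{tel} and \eqref{unif} that
\[
\sum_{k=1}^n\|w_{k+1}\|_E\le\int_0^\infty A_nB_n\,ds\le\frac{a^2}{\mu-a}.
\]
So $v^{(n)}$ converges in $E$, and its limit satisfies $v=\Phi(v)$. By
\eqref{unif}, each $v^{(n)}$ obeys the bound \eqref{est}, and therefore so
does $v$.

Next let $u$ be any mild solution on $[0,T]$, with data $u_0$. Put $w=u-v$ and
$\delta=\|u_0-v_0\|_{-1}$. For a number $\lambda\ge1$, take
\[
A=\|v\|_{-1}+\lambda\|w\|_{-1},\qquad B=\|v\|_1+\lambda\|w\|_1.
\]
Since $\lambda\le\lambda^2$, \eqref{diff} gives
\[
\|N(v)\|_{-1}+\lambda\|N(u)-N(v)\|_{-1}\le AB.
\]
Adding the estimates \eqref{heat} for $v$ and $\lambda w$, we find that
\eqref{key} holds for every $b\ge a+\lambda\delta$.

If $\delta=0$, take $b=a$. Then \eqref{gron} gives $\lambda\|w(t)\|_{-1}\le a$
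for every $\lambda\ge1$, so $w=0$. This proves uniqueness.

If both data have norm at most $r<\mu$ and $0<\delta\le(\mu-r)/2$, take
$\lambda=(\mu-r)/(2\delta)$ and $b=(\mu+r)/2$. Dropping the terms in $v$ from
\eqref{gron} and dividing by $\lambda$, we get \eqref{lip}. For larger
$\delta$, cut the segment from $v_0$ to $u_0$ into pieces of length at most
$(\mu-r)/2$ and add the resulting estimates.

Finally, \eqref{mild} shows that $v$ is divergence free and that
$\partial_tv=\mu\Delta v+N(v)\in L^1(\R_+;\X^{-1})$. Thus \eqref{NS} holds in
the sense of distributions, with $\widehat
p=-|\xi|^{-2}\sum_{j,k}\xi_j\xi_k\widehat{v_jv_k}$. If $v_0$ is real, then so
are all the iterates, and so is $v$. This completes the proof of
Theorem~\ref{thm1}. \qed

\begin{rem}
The same lines give a little more. First, \eqref{exp} with $A=\|v\|_{-1}$,
$B=\|v\|_1$ and $b=a$ yields
\[
\int_0^\infty\|\nabla v\|_{L^\infty}\,dt\le\int_0^\infty\|v\|_1\,dt
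\le\log\frac{\mu}{\mu-a},
\]
where \eqref{est} gives only $a/(\mu-a)$. Second, if \eqref{diff} holds with a
factor $C$ on its right side, we may apply \eqref{gron} to $CA$, $CB$ and $Cb$.
The iteration then converges, and the problem is globally well-posed, for
$\|v_0\|_{-1}<\mu/C$. For example, let $e\in\R^3$ be a unit vector and $P_e$
the orthogonal projection onto $e^\perp$. For $\alpha,\beta\in\mathbb{C}^3$,
the Cauchy--Schwarz inequality gives
\[
|(e\cdot\alpha)P_e\beta+(e\cdot\beta)P_e\alpha|\le|\alpha|\,|\beta|,
\]
as observed by Dascaliuc, Pham and Thomann \cite[Lemma~2.1]{DPT}. So
\eqref{bil} remains true with $f\otimes g+g\otimes f$ in place of $f\otimes
g$, and one may take $C=1/2$. This recovers the range $\|v_0\|_{-1}<2\mu$,
which was obtained by continuation in \cite{ZL}.
\end{rem}

\end{document}
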